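# Beyond separability in the Dilworth–Girardi–Hagler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Girardi and Hagler proved that a Banach space $X$ contains asymptotically isometric copies of $\ell_1$ if and only if $X^*$ contains $L_1$ isometrically. For separable $X$ they showed that this is also equivalent to $C(\Delta)$ being an isometric quotient of $X$. We prove their full theorem for all spaces of density less than $\max\{\operatorname{cov}(\mathcal M),\operatorname{non}(\mathcal M)\}$, and for all subspaces of weakly precompactly generated spaces. We show that the density bound is nearly optimal by constructing small Grothendieck spaces. This improves both the lower and the upper bounds for the Grothendieck number, and the method answers a question of Sobota and Zdomskyy. We also prove a noncommutative version.

## 1. Introduction

The scalars are real or complex, and $\Delta=\{0,1\}^\omega$. We write $\mathcal M,\mathcal N,\mathcal{SN}$ for the ideals of meagre, null and strong measure zero subsets of $\Delta$. For such an ideal, "non" is the least size of a set outside it, and "cov" is the least number of its members that cover $\Delta$. See [BJ, Bl] for these cardinals and for $\mathfrak b,\mathfrak s$.

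### Previously known results

A space $X$ *contains asymptotically isometric copies of $\ell_1$* if there are $x_n\in X$ and $\varepsilon_n\to0$ in $(0,1)$ such that
$$\sum(1-\varepsilon_n)|a_n|\le\Big\|\sum a_nx_n\Big\|\le\sum|a_n|$$
for all finitely supported $(a_n)$. The main theorem of [DGH] gives six equivalent conditions (a)–(f), among them:

- **(a)** $X$ contains asymptotically isometric copies of $\ell_1$.
- **(c)** $\ell_1$ is isometric to a quotient of a subspace of $X$.
- **(d)** $L_1$ embeds isometrically in $X^*$.
- **(e)** $C(\Delta)^*$ embeds isometrically in $X^*$.

*For separable $X$* it adds the strongest condition:

- **(g)** $C(\Delta)$ is isometric to a quotient of $X$.

The isomorphic theorem is due to Pełczyński [P] and Hagler [H]. Its quotient clause also assumes separability, as does the quotient clause of the later quantitative, complemented version [CKR].

Let $\theta$ be the least density of a Banach space satisfying (a) but not (g). Since $\ell_\infty$ is such a space, [DGH] gives $\omega_1\le\theta\le\mathfrak c$. I know of no better lower bound in the literature.

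The space $\ell_\infty$ fails (g) because it is a *Grothendieck space*: weak\* null sequences in its dual are weakly null. Separable quotients of such spaces are reflexive. A Boolean algebra has the *Grothendieck property* if the continuous functions on its Stone space form a Grothendieck space. The least size of an infinite such algebra is the *Grothendieck number* $\mathfrak{gr}$. The following was known.

- Unsplit, Cohen and random reals destroy the Grothendieck property; see [SZ2] and its references. These arguments correspond to the lower bounds $\mathfrak s$, $\operatorname{cov}(\mathcal M)$ and $\operatorname{cov}(\mathcal N)$ for $\mathfrak{gr}$. Sobota and Zdomskyy [SZ2] ask whether Laver reals, or dominating reals in general, also destroy it.
- The inequality $\mathfrak{gr}<\mathfrak c$ holds in certain forcing extensions [Br, SZ1, GW]. It is noted in [SZ1, §6] that no ZFC upper bound better than $\mathfrak c$ was known.

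### New results

Let $\lambda\ge1$. A *$\lambda$-embedding* is an operator $J$ with $\|z\|\le\|Jz\|\le\lambda\|z\|$ for all $z$. An operator $Q:X\to Y$ is a *$\lambda$-quotient map* if $Q^*$ is a $\lambda$-embedding. Equivalently, $\|Q\|\le\lambda$ and the image of the open unit ball contains the open unit ball. We then call $Y$ a *$\lambda$-quotient* of $X$. The $1$-quotients are exactly the isometric quotients. Put
$$\kappa_0=\max\{\operatorname{non}(\mathcal M),\operatorname{cov}(\mathcal M)\},\qquad \kappa_1=\max\{\operatorname{non}(\mathcal M),\operatorname{non}(\mathcal{SN})\}.$$
A set is *weakly precompact* if every sequence in it has a weakly Cauchy subsequence.

**Theorem A.** *For every Banach space $X$ and $\lambda\ge1$, the following are equivalent.*

1. *$\ell_1$ is a $\lambda$-quotient of a subspace of $X$.*
2. *$L_1$ $\lambda$-embeds in $X^*$.*
3. *$C(\Delta)^*$ $\lambda$-embeds in $X^*$.*

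*Suppose that one of the following holds:*

- **(H1)** *$\operatorname{dens}X<\kappa_0$.*
- **(H2)** *$X$ embeds isomorphically in a Banach space that is the closed span of a weakly precompact set and fewer than $\operatorname{non}(\mathcal M)$ further vectors.*

*Then (1)–(3) are also equivalent to:*

4. *$C(\Delta)$ is a $\lambda$-quotient of $X$.*

Taking $\lambda=1$, **all seven conditions of [DGH] are equivalent under (H1) or (H2).** By James's distortion theorem [J], such a space containing $\ell_1$ isomorphically has $C(\Delta)$ as a $(1+\varepsilon)$-quotient for every $\varepsilon>0$. So Pełczyński's quotient theorem extends too.

Under Martin's axiom, (H1) means $\operatorname{dens}X<\mathfrak c$. Under CH it means separability, which is unavoidable because of $\ell_\infty$. Hypothesis (H2) places no bound on the density. For example, it covers all subspaces of $C(K)$ for the split interval $K$, since the indicators of the clopen initial intervals form a weakly precompact generating set.

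**Theorem B.** *Let $\kappa\ge\kappa_1$ satisfy $\operatorname{cof}([\kappa]^\omega,\subseteq)=\kappa$. Then there is a Boolean algebra of size at most $\kappa$ with the Grothendieck property whose space of continuous functions contains $\ell_1$ isometrically. This space satisfies (a), but has no quotient even isomorphic to $C(\Delta)$.*

The cofinality condition is automatic when $\omega_1\le\kappa<\aleph_\omega$.

**Corollary C.** *In ZFC,*
$$\kappa_0\le\theta\le\mathfrak{gr},\qquad\text{and}\qquad \mathfrak{gr}\le\kappa_1\ \text{ if }\kappa_1<\aleph_\omega .$$
*Hence $\theta=\mathfrak{gr}=\kappa_0$ whenever $\operatorname{non}(\mathcal{SN})\le\kappa_0<\aleph_\omega$, and whenever $\kappa_0=\mathfrak c$. Moreover, every nonreflexive Grothendieck space has density at least $\kappa_0$.*

Recall that
$$\max\{\mathfrak s,\mathfrak b,\operatorname{cov}(\mathcal N)\}\le\operatorname{non}(\mathcal M),\qquad \operatorname{cov}(\mathcal M)\le\operatorname{non}(\mathcal{SN})\le\operatorname{non}(\mathcal N).$$
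Thus the lower bound contains the earlier ones and also gives $\mathfrak b\le\mathfrak{gr}$. By the values listed in [Bl, §11], the bound (H1) is optimal in the Cohen, random, Hechler, Laver, Mathias, Sacks and Miller models. I do not determine $\theta$ exactly in every model.

The next result answers the question from [SZ2].

**Theorem D.** *Suppose a forcing extension of $V$ contains a function in $\omega^\omega$ eventually different from every ground-model function, for instance a dominating real. Then no infinite Boolean algebra from $V$ has the Grothendieck property in the extension.*

Finally, let $R$ be the hyperfinite $\mathrm{II}_1$ factor and let $M_{2^\infty}$ be the CAR algebra. The following appears to be new even for separable spaces.

**Theorem E.** *Let $X$ be a complex Banach space and $\lambda\ge1$. Then $R_*$ $\lambda$-embeds in $X^*$ if and only if $(M_{2^\infty})^*$ does. If $\operatorname{dens}X<\operatorname{non}(\mathcal M)$, this holds if and only if $M_{2^\infty}$ is a $\lambda$-quotient of $X$.*

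## 2. Standard tools

**(F1)** If $\Omega$ is compact and extremally disconnected, then operators into $C(\Omega)$ extend to superspaces with the same norm (Goodner, Nachbin, Hasumi; see [L, §11]). This applies to $L_\infty$.

**(F2)** A nonempty perfect Polish space has a nonmeagre subset of size $\operatorname{non}(\mathcal M)$, and it is not a union of fewer than $\operatorname{cov}(\mathcal M)$ meagre sets.

**(F3)** Given fewer than $\operatorname{non}(\mathcal M)$ functions in $\omega^\omega$, some function agrees with each of them at only finitely many places (Miller, Bartoszyński; see [BJ, §2.4]).

**(F4)** A weak\* null sequence $(\mu_k)$ of measures on a Stone space fails to be weakly null if and only if, along a subsequence, there are disjoint clopen sets $b_k$ with $\inf_k|\mu_k(b_k)|>0$. This follows from the Dieudonné–Grothendieck theorem [D, Theorem VII.14].

We need a standard variant of (F3), and include its proof.

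**Lemma 1.** *Let $I$ and $C_i$ $(i\in I)$ be countably infinite sets, and let $h_i$ be positive integers. Suppose that $\kappa<\operatorname{non}(\mathcal M)$ and that $B_i^\alpha$ $(i\in I,\ \alpha<\kappa)$ are sets with $|B_i^\alpha|\le h_i$. Then there is $g\in\prod_iC_i$ such that, for each $\alpha$, we have $g(i)\notin B_i^\alpha$ for all but finitely many $i$.*

*Proof.* Identify $C_i$ with $\omega^{h_i}$. Choose $w^\alpha_{i,l}\in C_i$, for $l<h_i$, so that they include all members of $B_i^\alpha\cap C_i$. Put $f_\alpha(i,l)=w^\alpha_{i,l}(l)$. By (F3), some function $f$ on $\{(i,l):l<h_i\}$ agrees with each $f_\alpha$ only finitely often. Let $g(i)=(f(i,l))_{l<h_i}$. If $g(i)=w^\alpha_{i,l}$, then $f(i,l)=f_\alpha(i,l)$. For fixed $\alpha$ this happens only finitely often. ∎

## 3. Selecting conditional expectations

We treat two cases together:
$$(A,N)=(C(\Delta),L_\infty(\Delta))\qquad\text{or}\qquad(A,N)=(M_{2^\infty},R).$$
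In the first case $A$ is the infinite tensor product of copies of $\ell_\infty^2$, and in the second of copies of $M_2$. In both, $N$ is its weak closure for the product trace $\tau$. Write $\|a\|_2=\tau(a^*a)^{1/2}$. Restriction embeds $N_*$ isometrically in $A^*$, because $B_A$ is weak\* dense in $B_N$.

For finite $s\subset\omega$, let $A_s$ be the product of the factors indexed by $s$. Let $P_s:N\to A_s$ be the trace-preserving conditional expectation. It is a normal contraction and an orthogonal projection for $\|\cdot\|_2$, and $P_sP_t=P_{s\cap t}$.

Write $A_n=A_{\{0,\dots,n-1\}}$. If $|s|=n$, let
$$E_s:N\to A_n$$
be $P_s$ followed by the order-preserving relabelling of the factors. The notation $j>s$ means that $j$ exceeds every member of $s$. For such $j$ put $d_{s,j}=E_{s\cup\{j\}}-E_s$.

The relabelling for $s\cup\{j\}$ extends the one for $s$. Minimal projections of $A_{n+1}$ have trace $2^{-n-1}$, so
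$$\|d_{s,j}a\|^2\le2^{n+1}\|(P_{s\cup\{j\}}-P_s)a\|_2^2 .$$
The projections $P_{s\cup\{j\}}-P_s$, for $j>s$, are mutually orthogonal. Hence
$$\sum_{j>s}\|d_{s,j}a\|^2\le2^{n+1}\|a\|_2^2. \tag{3.1}$$
In particular, the set
$$B(a,s)=\{j>s:\|d_{s,j}a\|>2^{-n}\}$$
has at most $2^{3n+1}\|a\|_2^2$ elements. This uniform bound is what lets us apply Lemma 1.

**Proposition 2.** *Let $J:N_*\to X^*$ be a $\lambda$-embedding, and define $T:X\to N$ by $\langle Tx,\psi\rangle=(J\psi)(x)$. Let $K\subset N$ be totally bounded for $\|\cdot\|_2$, and let $D\subset N$ have size less than $\operatorname{non}(\mathcal M)$. Then there are linear contractions $\Phi_n:N\to A$ and a separable subspace $X_0\subset X$ such that:*

*(i) $(\Phi_na)$ converges in norm for every $a$ in the norm-closed span of $K\cup D\cup T(X_0)$;*

*(ii) $Qx=\lim_n\Phi_nTx$ defines a $\lambda$-quotient map $X_0\to A$.*

*Proof.* Note that $\|T\|\le\lambda$. By rescaling its elements, we may assume $D\subset B_N$.

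Let $|s|=n$ and $\psi\in A_n^*$. Since $E_s$ maps $B_N$ onto $B_{A_n}$,
$$\|\psi E_sT\|=\|J(\psi E_s)\|\ge\|\psi E_s\|=\|\psi\|.$$
By compactness of the sphere of $A_n^*$, there is a nonempty finite set $F_s\subset B_X$ with
$$\max_{x\in F_s}|\psi(E_sTx)|\ge(1-2^{-n})\|\psi\|\qquad(\psi\in A_n^*). \tag{3.2}$$

For fixed $s$, (3.1) shows that the maps $d_{s,j}:(N,\|\cdot\|_2)\to A$ are uniformly bounded and tend pointwise to zero as $j\to\infty$. They therefore tend to zero uniformly on $K$. So $\bigcup_{a\in K}B(a,s)$ is finite, and the set
$$C_s=\{j:j>s\}\setminus\Big(\bigcup_{a\in K}B(a,s)\ \cup\ \bigcup_{t\subseteq s}\bigcup_{x\in F_t}B(Tx,s)\Big)$$
is infinite.

Apply Lemma 1 with $h_s=2^{3|s|+1}$. We obtain $g\in\prod_sC_s$ such that, for each $a\in D$, we have $g(s)\notin B(a,s)$ for all but finitely many $s$. Define
$$s_0=\emptyset,\qquad s_{n+1}=s_n\cup\{g(s_n)\},\qquad\Phi_n=E_{s_n}.$$
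The inequality $\|\Phi_{n+1}a-\Phi_na\|\le2^{-n}$ then holds

- for all $n$, if $a\in K$;
- for all sufficiently large $n$, if $a\in D$;
- for all $n\ge m$, if $a\in T(F_{s_m})$.

Let $X_0$ be the closed span of $\bigcup_mF_{s_m}$. Since the $\Phi_n$ are contractions, (i) follows, and $\|Q\|\le\lambda$.

For $x\in F_{s_n}$ we have $\|Qx-\Phi_nTx\|\le2^{1-n}$. By (3.2), every $\varphi\in A^*$ therefore satisfies
$$\|Q^*\varphi\|\ge(1-2^{-n})\big\|\varphi|_{A_n}\big\|-2^{1-n}\|\varphi\|.$$
As $\bigcup_nA_n$ is dense in $A$, the right side tends to $\|\varphi\|$. This proves (ii). ∎

**Corollary 3.** *In the setting of Proposition 2, $A^*$ $\lambda$-embeds in $X^*$. If $T(X)$ lies in the norm-closed span of $K\cup D$, then $A$ is a $\lambda$-quotient of $X$.*

*Proof.* Fix a free ultrafilter $\mathcal U$ on $\omega$ and put $(\widetilde J\varphi)(x)=\lim_{\mathcal U}\varphi(\Phi_nTx)$. Then $\|\widetilde J\|\le\lambda$ and $(\widetilde J\varphi)|_{X_0}=Q^*\varphi$. So $\widetilde J$ is a $\lambda$-embedding.

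Under the additional hypothesis, $\lim_n\Phi_nTx$ exists for every $x\in X$. This extends $Q$ to $X$ with norm at most $\lambda$, and such an extension is again a $\lambda$-quotient map. ∎

**Proof of Theorem E.** If $M_{2^\infty}$ is a $\lambda$-quotient of $X$, then $(M_{2^\infty})^*$ $\lambda$-embeds in $X^*$. If the latter holds, then its subspace $R_*$ $\lambda$-embeds too. The converses follow from Corollary 3 with $K=\emptyset$. For the embedding take $D=\emptyset$. For the quotient let $D$ be the image under $T$ of a dense subset of $X$ of size less than $\operatorname{non}(\mathcal M)$. ∎

## 4. Proof of Theorem A

Identify $L_1$ with $L_1(\Delta)$. The implications (4)⇒(3)⇒(2) are immediate, and (2)⇒(3) is Corollary 3.

**(2)⇒(1).** Proposition 2 gives a $\lambda$-quotient map $X_0\to C(\Delta)$. Restrict it to the preimage of an isometric copy of $\ell_1$.

**(1)⇒(2).** Every separable Banach space is a $1$-quotient of $\ell_1$. So there is a $\lambda$-quotient map $q:Y\to C(\Delta)$ on a subspace $Y\subset X$. By (F1), it extends to $T:X\to L_\infty$ with $\|T\|\le\lambda$. For $f\in L_1\subset C(\Delta)^*$,
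$$\|f\|_1\le\|q^*f\|\le\|T^*f\|\le\lambda\|f\|_1 .$$

**(2)⇒(4) under (H2).** Regard $X$, up to isomorphism, as a subspace of $Z=\overline{\operatorname{span}}(W\cup D_0)$, where $W$ is weakly precompact and $|D_0|<\operatorname{non}(\mathcal M)$. By (F1), the operator $T$ of Proposition 2 has a bounded extension $\widetilde T:Z\to L_\infty$.

Write $L_\infty=C(\Omega)$, so that integration is given by a Radon probability on $\Omega$. A weakly Cauchy sequence in $C(\Omega)$ is bounded and pointwise convergent. By dominated convergence it is Cauchy for $\|\cdot\|_2$. Hence $K=\widetilde T(W)$ is totally bounded for $\|\cdot\|_2$. Corollary 3, with $D=\widetilde T(D_0)$, gives (4).

**(2)⇒(4) under (H1).** The case $\operatorname{dens}X<\operatorname{non}(\mathcal M)$ is contained in (H2). So assume $\operatorname{dens}X<\operatorname{cov}(\mathcal M)$. The argument is a linear, perfect-set counterpart of the category argument of Koppelberg and Geschke for convergent sequences; see [SZ2, §3.1]. Injective spaces of the kind used below are applied to renormings in [AMR].

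By Proposition 2 there are a separable $X_0\subset X$ and a $\lambda$-quotient map $q:X_0\to C(\Delta)$. Let $\mathcal E$ be the space of bounded Borel functions on $\Delta$, modulo those that vanish off a meagre set. It is the space of continuous functions on the Stone space of the complete Boolean algebra of Borel sets modulo meagre sets. By Baire's theorem it contains $C(\Delta)$ isometrically. By (F1), $q$ extends to $T:X\to\mathcal E$ with $\|T\|\le\lambda$.

Let $\mathbb F$ be $\mathbb Q$ or $\mathbb Q(i)$, according to the scalars. Choose a dense $\mathbb F$-subspace $X'\subset X$ with $|X'|<\operatorname{cov}(\mathcal M)$ and with $X'\cap X_0$ dense in $X_0$. For $x\in X'$ choose a Borel representative $f_x$ of $Tx$ with $\sup|f_x|\le\lambda\|x\|$. When $x\in X'\cap X_0$, take $f_x=qx$.

Each $f_x$ has a continuous restriction to some comeagre set. Each identity
$$f_{\alpha x+\beta y}=\alpha f_x+\beta f_y\qquad(x,y\in X',\ \alpha,\beta\in\mathbb F)$$
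holds on a comeagre set. So there is a family $\mathcal G$ of fewer than $\operatorname{cov}(\mathcal M)$ dense open sets such that, on $\bigcap\mathcal G$, all these identities hold and all the $f_x$ have continuous restrictions.

The nonempty compact subsets of $\Delta$ form a perfect Polish space in the Vietoris topology. In that space the perfect sets form a dense $G_\delta$ [K, 8.8], and $\{P:P\subset U\}$ is dense and open for each $U\in\mathcal G$. By (F2) there is a nonempty perfect set $P\subset\bigcap\mathcal G$. It is homeomorphic to $\Delta$.

The map $x\mapsto f_x|_P$ is $\mathbb F$-linear and extends to an operator $X\to C(P)$ of norm at most $\lambda$. On $X_0$ it equals $q$ followed by the restriction $C(\Delta)\to C(P)$. That restriction is a $1$-quotient map by Tietze's theorem. Hence $C(P)$ is a $\lambda$-quotient of $X$. ∎

## 5. Proof of Theorem B

We regard elements of $\ell_\infty^*$ as finitely additive measures on $\mathcal P(\omega)$, and write $|\mu|$ for the variation.

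The proof draws on three earlier ideas. Guessing finite blocks of disjoint sets and then avoiding their heavy members comes from the forcing argument of [SZ1]. Here a set not of strong measure zero replaces the Laver property used there. The use of almost disjoint families is classical; see [Br, SZ1]. An $\omega_1$-step closure under the same cofinality assumption is used for the Nikodym property in [S].

**Lemma 4.** *There are nonempty finite sets $L_n$ and a set $Y\subset\prod_nL_n$ of size at most $\operatorname{non}(\mathcal{SN})$ with the following property. Whenever $S_n\subset L_n$ and $|S_n|\le2^n$ for all $n$, some $y\in Y$ satisfies $y(n)\notin S_n$ for all $n$.*

*Proof.* Take $Z\subset\Delta$ of size $\operatorname{non}(\mathcal{SN})$ that is not of strong measure zero. Thus there are integers $l_i$ such that no sequence of cylinders $[\sigma_i]$, with $\sigma_i\in\{0,1\}^{l_i}$, covers $Z$. Partition $\omega$ into sets $I_n$ of size $2^n$. Put
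$$m_n=\max_{i\in I_n}l_i,\qquad L_n=\{0,1\}^{m_n},\qquad Y=\{(z|m_n)_n:z\in Z\}.$$
Given $(S_n)$, choose $t_i\in L_n$, for $i\in I_n$, so that they include all members of $S_n$. Some $z\in Z$ lies in none of the cylinders $[t_i|l_i]$. Then $z|m_n\notin S_n$ for all $n$. ∎

**Lemma 5.** *For each countable subalgebra $\mathcal A\subset\mathcal P(\omega)$ there is a family $\mathcal H(\mathcal A)$ of at most $\kappa_1$ disjoint sequences in $\mathcal A$ with the following property.*

*Suppose $(\mu_k)$ is bounded in $\ell_\infty^*$, $(b_k)$ is a disjoint sequence in $\mathcal A$, and $|\mu_k(b_k)|>3\delta>0$ for all $k$. Then there are $(a_n)\in\mathcal H(\mathcal A)$, an infinite $I\subset\omega$, and integers $k_n\ge n$ for $n\in I$, such that*
$$|\mu_{k_n}(a_n)|>\delta\qquad(n\in I).$$

*Proof.* Take $L_n$ and $Y$ from Lemma 4. Let $G_n$ be the countable discrete set of all $L_n$-indexed families of pairwise disjoint, possibly empty, members of $\mathcal A$. Then $G=\prod_nG_n$ is a perfect Polish space. Fix a nonmeagre $H\subset G$ of size $\operatorname{non}(\mathcal M)$.

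For $h\in H$, $y\in Y$ and $p\in\omega$, put $c_n=h(n)_{y(n)}$ and
$$a_n=\emptyset\quad(n<p),\qquad a_n=c_n\setminus\bigcup_{p\le i<n}c_i\quad(n\ge p). \tag{5.1}$$
Let $\mathcal H(\mathcal A)$ consist of all these sequences.

Now let $(\mu_k)$, $(b_k)$ and $\delta$ be given. After passing to a subsequence, we may assume that
$$\rho(a)=\lim_k|\mu_k|(a)$$
exists for all $a\in\mathcal A$. Then $\rho$ is a finite, positive, finitely additive measure. Put $r=\rho(\omega)$.

Call $n$ *good for* $h\in G$ if for every $l\in L_n$ there is $k\ge n$ such that

- $h(n)_l=b_k$, and
- $|\mu_k|(u)<\rho(u)+\delta$ for every $u$ in the finite algebra generated by the entries of $h(0),\dots,h(n-1)$.

This depends only on $h(0),\dots,h(n)$. Whatever $h(0),\dots,h(n-1)$ are, we can make $n$ good by filling $h(n)$ with sets $b_k$ having distinct, sufficiently large indices. So the set of $h$ with infinitely many good $n$ is a dense $G_\delta$. Choose such an $h\in H$.

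For every $n$, good or not, the entries of $h(n)$ are disjoint. Therefore
$$S_n=\{l\in L_n:\rho(h(n)_l)>2^{-n}r\}$$
has at most $2^n$ elements. Choose $y\in Y$ avoiding all the $S_n$, and choose $p$ with $2^{1-p}r<\delta$. Let $(a_n)$ be given by (5.1).

Let $I$ be the set of good $n\ge p$. For $n\in I$, let $k_n$ witness goodness for $l=y(n)$. The set $u=\bigcup_{p\le i<n}c_i$ has $\rho(u)<\delta$, so $|\mu_{k_n}|(u)<2\delta$. Since $a_n=b_{k_n}\setminus u$,
$$|\mu_{k_n}(a_n)|\ge|\mu_{k_n}(b_{k_n})|-|\mu_{k_n}|(u)>\delta.\qquad∎$$

The next lemma is a form of Phillips's lemma that needs only $\operatorname{non}(\mathcal M)$ test sets.

**Lemma 6.** *There is $\mathcal S\subset\mathcal P(\omega)$ of size at most $\operatorname{non}(\mathcal M)$ with the following property. Suppose $I\subset\omega$ is infinite and $\nu_n\in\ell_\infty^*$ satisfy $|\nu_n(\{n\})|>\delta>0$ for $n\in I$. Then some $S\in\mathcal S$ satisfies $|\nu_n(S)|>\delta/2$ for infinitely many $n\in I$.*

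*Proof.* Fix nonmeagre sets
$$\Sigma\subset\prod_n\{0,1\}^n,\qquad Z\subset\Delta,\qquad\mathcal C\subset\mathcal P(\omega),$$
each of size $\operatorname{non}(\mathcal M)$. Put $F(\sigma,z)=\{n:\sigma_n=z|n\}$ and
$$\mathcal S=\{F(\sigma,z)\cap C:\sigma\in\Sigma,\ z\in Z,\ C\in\mathcal C\}.$$

Let $I$ and $(\nu_n)$ be given. For comeagre many $\sigma$, every finite binary string is extended by $\sigma_n$ for infinitely many $n\in I$. Fix such a $\sigma\in\Sigma$. For each $m$, the set $\bigcup_{n\in I,\,n\ge m}[\sigma_n]$ is dense and open. Hence $F(\sigma,z)\cap I$ is infinite for comeagre many $z$, and so for uncountably many $z\in Z$. For distinct $z,z'$ the set $F(\sigma,z)\cap F(\sigma,z')$ is finite.

Define $\nu_n'(S)=\nu_n(S)-\sum_{i\in S}\nu_n(\{i\})$. The finite measure $|\nu_n'|$ vanishes on finite sets. By almost disjointness, it is nonzero on only countably many of the sets $F(\sigma,z)$. We can therefore choose $z\in Z$ such that $F=F(\sigma,z)$ meets $I$ in an infinite set and $|\nu_n'|(F)=0$ for all $n\in I$.

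For $n\in I$, the function
$$C\mapsto\nu_n(F\cap C)=\sum_{i\in F\cap C}\nu_n(\{i\})$$
is now continuous on $\mathcal P(\omega)$. So each set
$$U_m=\{C:\ |\nu_n(F\cap C)|>\delta/2\text{ for some }n\in I,\ n\ge m\}$$
is open. It is also dense. Indeed, for arbitrarily large $n\in F\cap I$, changing whether $n$ belongs to $C$ changes $\nu_n(F\cap C)$ by more than $\delta$. One of the two choices then lies in $U_m$.

Choose $C\in\mathcal C\cap\bigcap_mU_m$ and take $S=F\cap C$. ∎

**Proof of Theorem B.** We build an increasing chain $(\mathcal B_\alpha)_{\alpha<\omega_1}$ of subalgebras of $\mathcal P(\omega)$, each of size at most $\kappa$. Let $\mathcal B_0$ be countable and atomless, and take unions at limit stages.

Given $\mathcal B_\alpha$, the cofinality assumption provides a family $\mathcal F_\alpha$ of at most $\kappa$ countable subalgebras of $\mathcal B_\alpha$ such that every countable subset of $\mathcal B_\alpha$ lies in one of them. Let $\mathcal B_{\alpha+1}$ be generated by $\mathcal B_\alpha$ and all the sets
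$$\bigcup_{n\in S}a_n\qquad\big(\mathcal A\in\mathcal F_\alpha,\ (a_n)\in\mathcal H(\mathcal A),\ S\in\mathcal S\big).$$
Put $\mathcal B=\bigcup_\alpha\mathcal B_\alpha$. Then $|\mathcal B|\le\kappa$.

The space $X=\overline{\operatorname{span}}\{1_b:b\in\mathcal B\}\subset\ell_\infty$ is the space of continuous functions on the Stone space of $\mathcal B$. Because $\mathcal B_0\subset\mathcal B$, it contains $C(\Delta)$, and hence $\ell_1$, isometrically.

Suppose $(\mu_k)\subset X^*$ is weak\* null but not weakly null. By (F4), after passing to a subsequence, there are $\delta>0$ and disjoint $b_k\in\mathcal B$ with $|\mu_k(b_k)|>3\delta$. Extend each $\mu_k$ to $\ell_\infty$ with the same norm.

All the $b_k$ lie in some $\mathcal B_\alpha$, and hence in some $\mathcal A\in\mathcal F_\alpha$. Take $(a_n)$, $I$ and $(k_n)$ from Lemma 5. Apply Lemma 6 to the measures
$$\nu_n(S)=\mu_{k_n}\Big(\bigcup_{i\in S}a_i\Big)\qquad(n\in I).$$
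We obtain $b\in\mathcal B_{\alpha+1}$ with $|\mu_{k_n}(b)|>\delta/2$ for infinitely many $n$. Since $k_n\ge n$, this contradicts weak\* convergence to zero.

So $X$ is a Grothendieck space. Its separable quotients are reflexive, and none of them is isomorphic to $C(\Delta)$. ∎

## 6. Proofs of Corollary C and Theorem D

We use a standard dichotomy for an infinite Boolean algebra. If its Stone space is scattered, that space contains a nontrivial convergent sequence $x_n\to x$. The measures $\delta_{x_n}-\delta_x$ then witness failure of the Grothendieck property. Otherwise the algebra contains an infinite independent sequence.

**Proof of Corollary C.** Theorem A with $\lambda=1$, together with (a)⇔(c) from [DGH], gives $\kappa_0\le\theta$.

An infinite algebra with the Grothendieck property contains an independent sequence. Its space of continuous functions therefore contains $C(\Delta)$ isometrically, so it satisfies (a). It fails (g), and its density is at most the size of the algebra. Thus $\theta\le\mathfrak{gr}\le\mathfrak c$. Theorem B gives $\mathfrak{gr}\le\kappa_1$ when $\kappa_1<\aleph_\omega$. The stated equalities follow.

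Finally, let $X$ be a nonreflexive Grothendieck space, regarded as a real space. Haydon [Ha] proved that $X^*$ contains $L_1(\{0,1\}^{\omega_1})$, and hence $L_1$. If $\operatorname{dens}X<\kappa_0$, Theorem A would give $X$ a quotient isomorphic to $C(\Delta)$. This is impossible. ∎

**Proof of Theorem D.** Let $\mathcal A\in V$ be an infinite Boolean algebra. A convergent sequence of ultrafilters on $\mathcal A$ remains convergent in the extension. So we may assume that, in $V$, the algebra contains an independent sequence $(b_j)$.

Work in $V$. Extend the product measure to a finitely additive probability $m$ on $\mathcal A$, so that the $b_j$ are stochastically independent and have measure $1/2$. Put $b_s=\bigwedge_{i\in s}b_i$ for finite $s\subset\omega$. For $j>s$ define
$$\mu_{s,j}(a)=2^{|s|}\int_{a\wedge b_s}(2\cdot1_{b_j}-1)\,dm\qquad(a\in\mathcal A).$$
These measures have norm one. The functions $2\cdot1_{b_j}-1$, for $j>s$, are orthonormal for the normalized restriction of $m$ to $b_s$. Bessel's inequality gives $\sum_{j>s}|\mu_{s,j}(a)|^2\le1$. Therefore
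$$B_s^a=\{j>s:|\mu_{s,j}(a)|>2^{-|s|}\}$$
has at most $4^{|s|}$ elements.

Run the proof of Lemma 1 with these sets and $C_s=\{j:j>s\}$. The functions $f_a$ constructed there all belong to $V$, so the eventually different real can replace (F3). In the extension we obtain $g\in\prod_sC_s$ such that, for every $a\in\mathcal A$, we have $g(s)\notin B_s^a$ for all but finitely many $s$.

Put $s_0=\emptyset$, $s_{n+1}=s_n\cup\{g(s_n)\}$ and $\mu_n=\mu_{s_n,g(s_n)}$. The sequence $(\mu_n)$ is bounded and tends to zero on every element of $\mathcal A$, so it is weak\* null. The elements $c_n=b_{s_n}\setminus b_{s_{n+1}}$ are disjoint, and $\mu_n(c_n)=-1/2$. By (F4), $(\mu_n)$ is not weakly null. ∎
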